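\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{asmp}{Assumption}

\newcommand{\cb}{\overline{c}}
\newcommand{\cl}{\underline{c}}
\newcommand{\ql}{\underline{q}}
\newcommand{\vb}{\overline{v}}
\newcommand{\cLF}{\overline{c}_{LF}}
\newcommand{\qmax}{q_{\max}}
\newcommand{\one}{\mathbf{1}}

\title{Price Caps without Subsidy: Exact Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a regulator who may tax, but not subsidize, a monopolist with private marginal cost. Wei and Zou (2025) find that a progressive price cap is optimal if the cost density is nonincreasing and log-concave, demand is strictly log-concave, and the fixed cost is small. We show that a price cap is optimal at \emph{every} fixed cost under two conditions: the density is nonincreasing, and an unregulated monopolist's variable profit is at least consumer surplus. At every welfare weight, both conditions are sharp. A scalar equation decides whether the cap is progressive or hard. For a class containing all log-concave densities, we give a necessary and sufficient condition for a progressive cap to be optimal. We also correct the criterion for laissez-faire.
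\end{abstract}

\begin{description}
\small
\item[Keywords:] monopoly regulation, no subsidy, price cap, fixed cost, pass-through
\item[JEL Classification Codes:] D82, L43, L51
\end{description}

\section{Introduction}

A regulator who is not allowed to pay a firm is often still allowed to tax it. \citet{WZ} bring this asymmetry into the model of \citet{BM} and single out a simple policy. Under a \emph{progressive price cap}, the unit tax is zero up to a benchmark price and rises with the price beyond it. Their main theorem (their Proposition 2) states that such a cap is the optimal intervention under four hypotheses: the cost density is nonincreasing, it is log-concave, demand is strictly log-concave, and the fixed cost is below an unspecified bound. This leaves out natural monopolies with large fixed costs. It also leaves out bell-shaped cost distributions, including the one in their numerical example. How far does the case for price caps extend?

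We begin with whether to intervene at all. Wei and Zou propose a monotonicity condition as necessary and sufficient for laissez-faire. It is necessary but not sufficient, and Proposition~\ref{p:lf} supplies the two missing conditions. With strictly log-concave demand, laissez-faire is never optimal.

Our main result concerns the form of intervention. Proposition~\ref{p:main} drops log-concavity of the density and the bound on the fixed cost. It replaces log-concavity of demand by the weaker requirement that consumer surplus under monopoly not exceed the monopolist's variable profit. The optimal policy is then always a price cap, and we determine when it turns from progressive to hard. Proposition~\ref{p:sharp} shows that the two remaining hypotheses are sharp at every welfare weight. For any demand curve that violates the first, or any positive density that violates the second, there is an otherwise admissible market in which no price cap is optimal.

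In particular, log-concavity of demand and of the density is not enough. For a class that contains every log-concave density, Proposition~\ref{p:test} gives a necessary and sufficient condition for a progressive cap to be optimal in a given market. Proposition~\ref{p:hump} shows that a price cap is optimal throughout this class if demand is strictly log-concave with nonincreasing pass-through, as linear demand is.

\paragraph{Related Literature}
\citet{BM} solve the problem with unrestricted transfers. Without any transfers, regulation is a delegation problem, and conditions for hard price caps are given by \citet{AM}, \citet{AB22}, and \citet{KZ}. \citet{Zou} studies the regulation of capacity. A nonnegative tax affects incentives as money burning does in \citet{AE} and \citet{AB20}, although here the money is returned to consumers.

Our verification argument follows the Lagrangian method of \citet{AB13}. We also borrow the observation of \citet{Kleiner} that the feasible indirect utilities in delegation are the convex functions lying below the full-discretion payoff on an enlarged type space; see also \citet{KMS} and \citet{KZ}. Kleiner derives general optimality conditions from it. Lemmas~\ref{l:obstacle} and~\ref{l:foc} adapt that approach to a fixed cost with exclusion. The link between pass-through and the division of surplus is developed by \citet{WF}.

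The closest paper is \citet{WZ}. The model, the progressive cap, and its division of types into laissez-faire, pooled, taxed, and excluded segments are theirs. Our proofs do not rely on their results.

\section{Environment}

A firm produces $q\in[0,\qmax]$ at cost $cq+k\one_{q>0}$. The fixed cost $k$ is public. The type $c\in[0,1]$ is private, with distribution $F$ and density $f$. Inverse demand is $P$ and demand is $D=P^{-1}$, extended by zero above the choke price $\vb$. Write
\[
R(q)=qP(q),\qquad V(q)=\int_0^qP(x)\,dx,\qquad S(q)=V(q)-R(q),\qquad \ell=f'/f .
\]
Thus $R$ is revenue and $S$ is consumer surplus.

\begin{asmp}\label{a:1}
The density $f$ is continuously differentiable on $[0,1]$ and positive on $(0,1)$. The function $P$ is a decreasing bijection from $[0,\qmax]$ to $[0,\vb]$, twice continuously differentiable on $(0,\qmax]$. Revenue is strictly concave, and $0\le k<\max R$.
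\end{asmp}

\paragraph{Timing}
The regulator commits to a unit tax $T\colon\mathbb R_+\to\mathbb R_+$. The firm learns $c$ and posts a price $p$. Consumers buy $D(p+T(p))$, the firm keeps $p$ per unit, and the tax revenue goes back to consumers.

\paragraph{Regulator's Objective}
Profit has welfare weight $\alpha\in[0,1]$. By the usual envelope argument, a policy induces a nonincreasing output $q(c)$ and a profit $\Pi(c)=\Pi(1)+\int_c^1q$ with $\Pi(1)\ge0$. Tax revenue must be nonnegative:
\begin{equation}
g(c):=R(q(c))-cq(c)-k\one_{q(c)>0}-\Pi(c)\ge0. \tag{NS}\label{NS}
\end{equation}
We call such a pair $(q,\Pi)$ a \emph{feasible mechanism}, and identify mechanisms that agree almost everywhere. Any feasible mechanism can be implemented by taxing unused prices prohibitively. The regulator maximizes
\[
W=\int_0^1\bigl[V(q)-cq-k\one_{q>0}-(1-\alpha)\Pi\bigr]f\,dc .
\]

\subsection{Preliminary analysis}

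Let $\cl=R'(\qmax)<0$. For $c\in[\cl,\vb]$, let $q_M(c)$ solve $R'(q)=c$. The monopoly price is $p_M(c)=P(q_M(c))$ and the monopoly profit is $\Pi_M(c)=R(q_M(c))-cq_M(c)-k$. Let $c_0\in(0,\vb]$ be the zero of $\Pi_M$, and let $q_0=q_M(c_0)$. Under \emph{laissez-faire}, the types up to $\cLF=\min\{c_0,1\}$ produce $q_M$. The function
\[
H(q)=R(q)-qR'(q)=-q^2P'(q),\qquad H(0)=0,
\]
is the variable profit of a monopolist who freely chooses $q$. It is strictly increasing, and $H(q_0)=k$. We also define $q_k$ and $p_k$ by
\[
S(q_k)=k,\qquad p_k=P(q_k).
\]

The \emph{cutoff} of a mechanism is $\cb=\sup\{c:q(c)>0\}$. By \eqref{NS}, $\cb\le\cLF$, and $\Pi(\cb)=0$ if $\cb<1$. We take $q(0)=q(0+)$ and $q(\cb)=q(\cb-)$. We add fictitious types $c\in[\cl,0)$, for which $f=F=0$, $q(c)=q(0)$, and $\Pi(c)=\Pi(0)-cq(0)$. They satisfy $g(c)=g(0)$.

Let $\ql$ be the least output with $R(q)-\cb q\ge k$. If $k=0$, then $\ql=q_0=q_k=0$. If $k>0$, then $0<\ql\le q_0$, with equality only if $\cb=c_0$.

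\begin{lem}\label{l:obstacle}
Fix $\cb\in(0,\cLF]$. Let $q\colon[\cl,\cb]\to[0,\qmax]$ be nonincreasing and let $\Pi(c)=\int_c^{\cb}q$. Then $R(q)-cq-k\ge\Pi$ on $[\cl,\cb]$ if and only if $q\ge\ql$ and $\Pi\le\Pi_M$ on $[\cl,\cb]$.
\end{lem}

Let $y(c)=P(q(c))$ be the consumer price. The \emph{contact set} is
\[
C=\{c\in[\cl,\cb]:\Pi(c)=\Pi_M(c)\}.
\]
Let $\Sigma$ be the set of $c\in(0,\cb)$ near which $q$ is not constant. A \emph{pool} is a maximal nondegenerate interval in $[\cl,\cb]$ on which $q$ is constant. For $\mu>0$, define
\[
\omega(p,c)=(p-c)f(c)-(1-\alpha)F(c),\qquad
\phi_\mu(c)=c+\frac{(1-\alpha)F(c)+\mu}{f(c)},
\]
with $\phi_\mu=\infty$ where $f=0$. Here $\omega$ is the marginal value of output net of information rent, and $\phi_\mu$ is the virtual cost when \eqref{NS} has shadow price $\mu$. Where $f>0$,
\begin{equation}\label{e:phi}
\omega(p,c)-\mu=(p-\phi_\mu)f,\qquad
\omega_c=\bigl[(p-c)\ell-(2-\alpha)\bigr]f,\qquad
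\phi_\mu'=2-\alpha-(\phi_\mu-c)\ell .
\end{equation}

\begin{lem}\label{l:foc}
An optimal mechanism exists. In every optimal mechanism, $\cb>0$, $\Pi(\cb)=0$, and $q$ is continuous on $[\cl,\cb]$. There is a finite measure $\gamma\ge0$ on $C$ such that, with $\Gamma(c)=\gamma([\cl,c])$, the function
\begin{equation}\label{e:A}
A(c)=\int_{\cl}^c\bigl[\omega(y(x),x)-\Gamma(x)\bigr]dx
\end{equation}
is nonpositive on $[\cl,\cb]$, vanishes on $\Sigma$, and vanishes at $\cb$ if $q(\cb)>\ql$. Moreover, $\Gamma>0$ on $(0,\cb]$, so $C$ meets $[\cl,0]$.
\end{lem}

The Appendix contains all proofs. The unit tax paid by a type $c<\cb$ is $\tau(c)=g/q=y-c-(k+\Pi)/q$. When $q$ is continuous, $d\Pi=-q\,dc$ and $dy=-H(q)\,dq/q^2$ give
\begin{equation}\label{e:tax}
d\tau=\frac{h}{H(q)}\,dy,\qquad\text{where } h(c):=H(q(c))-k-\Pi(c).
\end{equation}
The firm's price $y-\tau$ has differential $(k+\Pi)\,dy/H(q)$, so it rises exactly when $y$ does.

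\subsection{Discussion}

Equation \eqref{e:tax} reduces progressivity to one comparison. The tax rises when the regulated variable profit $k+\Pi$ is below that of a monopolist who would choose the same output freely. The fictitious types have a simple role: a benchmark below every actual type's monopoly price is the monopoly price of a negative type, and the multiplier sits there.

\section{Optimal Regulation}

We first characterize laissez-faire and then turn to price caps.

\subsection{Laissez-faire as the optimal regulation}

Let $\Lambda(c)=\omega(p_M(c),c)=[p_M(c)-c]f(c)-(1-\alpha)F(c)$.

\begin{prop}\label{p:lf}
Laissez-faire is optimal if and only if (i) $\Lambda$ is nondecreasing on $[0,\cLF]$, (ii) $c_0\le1$, and (iii) $S(q_0)\ge k$.
\end{prop}

\paragraph{Economic Interpretation}
Proposition 1 of \citet{WZ} has condition (i) alone. If (ii) fails, the least efficient firm earns a profit, so a slightly binding cap lowers prices and excludes no one. If (iii) fails, such a cap does exclude some firms, but the consumer surplus lost is smaller than the gain from lower prices.

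\paragraph{Linear Demand}
Take $P(q)=1-q$, $k=1/16$, $\alpha=1$, and $f\propto e^{2c}$. Then $c_0=1/2$, and $\Lambda\propto(1-c)e^{2c}$ increases on $[0,1/2]$. But $S(q_0)=1/32<k$. So (i) holds and laissez-faire is not optimal.

\subsection{Intervention as the optimal regulation}

\begin{defn}
A \emph{price cap} with benchmark $\hat p>0$ is a nondecreasing tax $T$ that vanishes on $[0,\hat p]$. It is \emph{hard} if no price above $\hat p$ attracts demand. It is \emph{progressive} if $T$ is strictly increasing above $\hat p$ and a positive measure of types operate at prices above $\hat p$.
\end{defn}

A progressive cap in this sense is also one in the sense of Wei and Zou. Our condition on demand is
\begin{equation}
S(q)\le H(q)\quad\text{for all }q\in(0,q_M(0)]. \tag{CS}\label{CS}
\end{equation}
The ratio $S/H$ is an average of pass-through rates \citep{WF}. So \eqref{CS} bounds pass-through by one on average, whereas log-concavity bounds it pointwise. Strictly log-concave demand satisfies \eqref{CS} strictly, because $\int_p^{\vb}D<D(p)^2/|D'(p)|$. When \eqref{CS} is strict, laissez-faire is never optimal. Indeed, (iii) fails if $k>0$. If $k=0$ and (ii) holds, then $\Lambda+(1-\alpha)F=(p_M-c)f$ falls to zero at $c_0$, so (i) fails.

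Suppose $f$ is nonincreasing. For a trial benchmark $p\in(0,p_M(0))$, let $\mu(p)>0$ solve
\begin{equation}\label{e:mu}
\int_0^1[\omega(p,c)-\mu]^+dc=-\mu R'(D(p)),
\end{equation}
and set $\mu(p)=pf(0)$ at $p=p_M(0)$. Define
\[
q^p(c)=\begin{cases}D\bigl(\max\{p,\phi_{\mu(p)}(c)\}\bigr),&\phi_{\mu(p)}(c)\le p_k,\\0,&\text{otherwise,}\end{cases}
\qquad B(p)=R(D(p))-k-\int_0^1q^p\,dc .
\]

\begin{prop}\label{p:main}
Suppose $f$ is nonincreasing and \eqref{CS} holds. For every $\alpha$ and every $k$, each optimal mechanism is implemented by a price cap. More precisely, $B$ has a unique zero $p^*\in(0,p_M(0)]$, and the following hold.
\begin{itemize}
\item[(i)] If $p^*<p_k$, the unique optimal output is $q^{p^*}$ and the benchmark is $p^*$. The cap is hard if $p^*\ge\phi_{\mu(p^*)}(1)$. It is progressive if $p^*<\phi_{\mu(p^*)}(1)$ and \eqref{CS} is strict.
\item[(ii)] If $p^*\ge p_k$, every optimal mechanism pools all active types at a hard cap.
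\item[(iii)] There is $k^*>0$ such that case (i) occurs exactly when $k<k^*$. If \eqref{CS} is strict, the cap is progressive for all small $k$. If also $p_M(0)\le1$, it is progressive exactly when $k<k^*$.
\end{itemize}
\end{prop}

\paragraph{Economic Interpretation}
With a nonincreasing density, the consumer price of taxed types rises at least one for one with cost. As cost falls, consumer surplus therefore grows at least as fast as profit. A taxed firm is kept in the market only if consumer surplus covers the fixed cost, which is the shutdown rule of \citet{BM}. Hence $k+\Pi\le S$ for every taxed type. Condition \eqref{CS} then gives $k+\Pi\le H$, and the tax rises by \eqref{e:tax}.

\paragraph{Uniform Cost}
Let $P(q)=1-q$, $f\equiv1$, and $\alpha=1$. Equation \eqref{e:mu} reads $(p-\mu)^2=2\mu(1-2p)$, and $B(p)=(1-p)[\mu-(1-p)/2]$ for $p\le p_k$. So $k^*=14-8\sqrt3\approx0.144$, and for $k<k^*$,
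\[
p^*=2\sqrt3-3,\qquad \cb=\sqrt3-1-\sqrt{2k}.
\]
For $k^*\le k<1/4$ the optimal cap is hard, so strict progressivity cannot extend to all fixed costs. At $k=0$ this is the allocation found by Wei and Zou.\footnote{For $0<k<k^*$, the marginal firm pays the positive unit tax $2-\sqrt3-\sqrt{k/2}$. The formula at the end of their Appendix B sets this tax to zero, so it does not apply when $k>0$.}

\medskip
Both hypotheses of Proposition~\ref{p:main} are sharp.

\begin{prop}\label{p:sharp}
Fix any $\alpha\in[0,1]$.
\begin{itemize}
\item[(i)] If demand violates \eqref{CS}, there are a fixed cost and a decreasing log-concave density for which no price cap is optimal.
\item[(ii)] If $f(0)>0$ and $f$ is not nonincreasing, there are a fixed cost and a strictly log-concave demand for which no price cap is optimal.
\end{itemize}
\end{prop}

\paragraph{Hump-Shaped Densities}
For other densities, the answer therefore depends on the particular demand curve. Consider the condition
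\begin{equation}
\ell^+=\max\{f'/f,0\}\text{ is nonincreasing on }(0,1). \tag{U}\label{U}
\end{equation}
It holds for every log-concave density and every nonincreasing density. The candidate consumer prices on $[0,\cb]$ are
\begin{equation}\label{e:form}
y(c)=\begin{cases}p_M(c),&c<c_L,\\ \hat p,&c_L\le c\le\hat c,\\ \phi_\mu(c),&\hat c<c\le\cb,\end{cases}
\qquad\text{where } c_L=R'(D(\hat p)),
\end{equation}
with $q=D(y)$ and $\Pi(c)=\int_c^{\cb}q$.

\begin{prop}\label{p:test}
Assume \eqref{U}. A progressive price cap is optimal if and only if there are $\hat p\in(0,p_k)$, $\mu>0$, and $\hat c\in[\max\{c_L,0\},1)$ such that \eqref{e:form}, with $\cb=\max\{c\le1:\phi_\mu(c)\le p_k\}$, satisfies:
\begin{itemize}
\item[(a)] $\phi_\mu(\hat c)=\hat p$, $\phi_\mu'(\hat c)\ge0$, and $\int_{c_L}^{\hat c}[\omega(\hat p,c)-\mu]\,dc=0$;
\item[(b)] $(\hat p-\hat c)D(\hat p)=k+\Pi(\hat c)$;
\item[(c)] $\Lambda$ is nondecreasing on $[0,c_L]$, if $c_L>0$;
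\item[(d)] $k+\Pi\le H(q)$ on $(\hat c,\cb)$, with equality on no interval.
\end{itemize}
In that case \eqref{e:form} is the unique optimal mechanism.
\end{prop}

Conditions (a) and (b) contain three equations in three numbers. The test places no restriction on demand, $k$, or $\alpha$ beyond Assumption~\ref{a:1}. A simple curvature condition guarantees a price cap.

\begin{prop}\label{p:hump}
Assume \eqref{U}. Suppose $D$ is strictly log-concave and $R'(D(p))$ is convex in $p$, which means that the pass-through rate $p_M'$ is nonincreasing. For every $\alpha$ and every $k$, each optimal mechanism is implemented by a progressive or a hard price cap. The cap is progressive for all small $k$.
\end{prop}

This covers every demand $P(q)=a-bq^r$ with $a,b,r>0$, paired with any log-concave density. In particular, a progressive cap is optimal in the truncated normal example of Wei and Zou.

\section{Conclusion}

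Without subsidies, a price cap is optimal at every fixed cost when the cost density is nonincreasing and monopoly leaves consumers no more surplus than the firm's variable profit. The fixed cost affects whether the cap is progressive or hard, and both conditions are sharp.

Some questions remain. The test in Proposition~\ref{p:test} uses \eqref{U}; for multimodal densities we have only necessary conditions. Proposition~\ref{p:sharp} uses positive fixed costs, so weaker hypotheses may suffice at $k=0$. We have also not considered random shutdown of the firm.

\appendix

\section{Proof of Lemmas \ref{l:obstacle} and \ref{l:foc}}

\begin{proof}[Proof of Lemma \ref{l:obstacle}]
The first constraint gives $\Pi\le\Pi_M$, and at $\cb$ it gives $q(\cb)\ge\ql$. Conversely, fix $c$ and let $x=R'(q(c))$. If $x\le\cb$, convexity of $\Pi$ gives
\[
\Pi(c)+(c-x)q(c)\le\Pi(x)\le\Pi_M(x)=R(q(c))-xq(c)-k .
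\]
If $x>\cb$, then $\ql\le q(c)\le q_M(\cb)$, so
\[
\Pi(c)+(c-\cb)q(c)\le0\le R(q(c))-\cb q(c)-k .
\]
Either inequality is the constraint at $c$.
\end{proof}

In a feasible mechanism, $\Pi_M-\Pi$ is the sum of $g\ge0$ and the loss from producing $q$ in place of $q_M$. Hence
\begin{equation}\label{e:contact}
c\in C\iff g(c)=0\text{ and }q(c)=q_M(c).
\end{equation}
The same reasoning applies to the one-sided limits of $q$, so $q$ is continuous at every $c\in C$. Since $h=g+q\,[c-R'(q)]$, we have $h=0$ on $C$. Also $\tau(c-)=0$ at every $c\in C$ with $c>0$. This is clear if $q(c)>0$. Otherwise $c=\vb$, and it follows from $0\le\tau(x)\le\vb-x$.

\begin{proof}[Proof of Lemma \ref{l:foc}]
\emph{Existence.} By Helly's selection theorem, a maximizing sequence $(q_n,\Pi_n)$ has a pointwise convergent subsequence. Constraint \eqref{NS} passes to the limit where $q(c)>0$. Where $q(c)=0$, it follows from $\Pi_n(c)\le R(q_n(c))\to0$. The limit is optimal by Fatou's lemma. Laissez-faire yields positive welfare, so $\cb>0$.

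\emph{The multiplier.} Take an optimal mechanism, with welfare $W^*$, and suppose for now that $\Pi(\cb)=0$. Let $Q$ be the set of nonincreasing maps $z\colon[\cl,\cb]\to[\ql,\qmax]$. For $z\in Q$ put $\Pi_z(c)=\int_c^{\cb}z$ and
\[
J(z)=\int_0^{\cb}\bigl\{[V(z)-cz-k]f-(1-\alpha)Fz\bigr\}dc .
\]
This is welfare after an integration by parts. It is concave, and Lipschitz in $L^1$ with some constant $K$.

Given $z\in Q$, let $e=\max(\Pi_z-\Pi_M)^+$. The convex function $\max\{\Pi_z-e,\ \ql\,(\cb-c)\}$ vanishes at $\cb$ and lies below $\Pi_M$. It equals $\Pi_{\tilde z}$ for some $\tilde z\in Q$ with $\tilde z\le z$ and $\int(z-\tilde z)\le e$. By Lemma~\ref{l:obstacle}, $\tilde z$ is feasible, so $J(z)-Ke\le W^*$. Now let
\[
L(z,\gamma)=J(z)+\int(\Pi_M-\Pi_z)\,d\gamma ,
\]
where $\gamma$ ranges over the weak$^*$ compact set of nonnegative measures on $[\cl,\cb]$ of mass at most $K$. We have shown that $\sup_z\min_\gamma L=W^*$.

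The minimax theorem of \citet{Sion} permits the two operations to be exchanged for a separately continuous concave--convex function on convex sets, when the minimizing set is compact. So some $\gamma$ satisfies $L(z,\gamma)\le W^*$ for all $z\in Q$. Taking $z=q$ shows that $\gamma$ is carried by $C$ and that $q$ maximizes $L(\cdot,\gamma)$.

\emph{First-order conditions.} Since $\int\Pi_z\,d\gamma=\int\Gamma z\,dc$, the derivative of $L(\cdot,\gamma)$ at $q$ in a direction $\xi$ is $\int A'\xi$. As $R(q(0))>0$, we have $q(0)<\qmax$. So the direction $\one_{[\cl,c]}$ is admissible, and $A(c)\le0$. The direction $\ql-q$ is also admissible, and gives
\[
0\le\int A'\,(q-\ql)\,dc=A(\cb)\,[q(\cb)-\ql]+\int A\,d(-q).
\]
Both terms on the right are nonpositive, so both vanish. This proves the claims about $A$.

\emph{Continuity.} Suppose $q$ jumps at $c\in(0,\cb)$. Then $c\in\Sigma\setminus C$, so $A$ has a maximum at $c$ and $\Gamma$ is constant near $c$. But $y(c+)>y(c-)$ gives $A'(c+)>A'(c-)$, which is impossible at a maximum.

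\emph{Positivity.} If $\Gamma$ vanished at some $c>0$, then $A(x)\ge[y(0)-2x]F(x)>0$ for small $x>0$. So $\Gamma>0$ on $(0,\cb]$, and the closed set $C$ meets $[\cl,0]$.

Finally, suppose $\Pi(\cb)>0$, so that $\cb=1$. Subtracting $\Pi(1)$ from $\Pi$ gives an optimal mechanism with zero profit at the cutoff and an empty contact set. We have just ruled this out.
\end{proof}

\section{Proof of Propositions \ref{p:lf}--\ref{p:hump}}

We first derive three sets of necessary conditions, then give a verification lemma and an implementation lemma. The propositions follow from these.

Let $v(q)=[V(q)-k]/q=P(q)+[S(q)-k]/q$. Since $v'=(k-S)/q^2$, the function $v$ strictly increases up to $q_k$ and strictly decreases afterwards. Its supremum is $p_k$. When $\Pi(\cb)=0$,
\begin{equation}\label{e:W}
W=\int_0^{\cb}q(c)\,\omega\bigl(v(q(c)),c\bigr)\,dc .
\end{equation}

\begin{lem}[Exit]\label{l:exit}
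Consider an optimal mechanism.
\begin{itemize}
\item[(a)] If $\cb<1$, then $q(\cb)\le\max\{q_k,\ql\}$.
\item[(b)] Let $s\in[0,\cb)$. If $q(s)\le q_k$ and $[y(s)-c]\ell^+(c)\le2-\alpha$ on $(s,\cb)$, then $q$ is constant on $[s,\cb]$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Otherwise, choose $x$ strictly between $\max\{q_k,\ql\}$ and $q(\cb)$. Then $v(x)>v(q(\cb))$, and $R(x)-\cb x>k$ by strict concavity. For $s$ just below $\cb$, let the types in $(s,b]$ produce $x$, where $b=s+\Pi(s)/x<1$, and exclude higher types. Profits below $s$ are unchanged. On $(s,b]$ we have $g=R(x)-bx-k>0$. By \eqref{e:W}, as $s\uparrow\cb$ welfare changes by
\[
\Pi(s)\bigl\{[v(x)-v(q(\cb))]f(\cb)+o(1)\bigr\}>0 .
\]

(b) Let $v_1=v(q(s))$. Then $y(s)\ge v_1\ge v(q(\cb))\ge\cb$, where the last step uses \eqref{NS}. By \eqref{e:phi}, $\omega(v_1,\cdot)$ is nonincreasing on $[s,\cb]$. Let the types in $[s,b]$ produce $q(s)$, where $b=s+\Pi(s)/q(s)\le\cb$, and exclude higher types. This is feasible, since $g=g(s)$ on $[s,b]$. If $q$ is not constant on $[s,\cb]$, then
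\[
\int_s^{\cb}q\,\omega(v(q),c)\,dc<\int_s^{\cb}q\,\omega(v_1,c)\,dc\le\int_s^bq(s)\,\omega(v_1,c)\,dc .
\]
The second inequality holds because the same total output has been moved to lower types. This contradicts optimality.
\end{proof}

\begin{lem}[Consequences of a cap]\label{l:cap}
Suppose a price cap implements an optimal mechanism, and let $c_L=\max C$. Then $h\ge0$ on $[c_L,\cb]$ and $A(c_L)=0$. If $c_L>0$, then on $[0,c_L)$ we have $\tau=0$ and $q=q_M$, and $\Lambda$ is nondecreasing.
\end{lem}

\begin{proof}
The firm's price is nondecreasing in $c$, so $\tau$ is too. By \eqref{e:tax}, $h\ge0$ on $\Sigma$. Also $h(c_L)=0$, and $h$ increases on pools. So $h\ge0$ on $[c_L,\cb]$.

If $c_L\le0$, then $C=\{c_L\}$ by \eqref{e:contact}, and $A(c_L)=0$. Suppose $c_L>0$. Since $\tau(c_L-)=0$, we have $g=0$ on $[0,c_L)$. By \eqref{e:tax}, $h=0$ on $\Sigma\cap(0,c_L)$, so $q=q_M$ there. Also $q(c_L)=q_M(c_L)$, and $q(0)\ge q_M(0)$ because $C$ meets $[\cl,0]$. A component $(t,t')$ of $(0,c_L)\setminus\Sigma$ would therefore have $q(t)\ge q_M(t)>q_M(t')=q(t')$, although $q$ is constant on it. So $(0,c_L)\subseteq\Sigma$. On this interval $A=0$, and hence $\Lambda=\Gamma$ almost everywhere.
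\end{proof}

\begin{lem}[Shape]\label{l:shape}
Assume \eqref{U}.
\begin{itemize}
\item[(a)] For $\mu>0$, the derivative $\phi_\mu'$ strictly increases as long as it is below $1$, and stays at least $1$ afterwards.
\item[(b)] In an optimal mechanism, $q\ge q_k$ on $\Sigma\setminus C$.
\item[(c)] In an optimal mechanism, let $(a,a')\subseteq[\cl,\cb]\setminus C$, and let $\mu$ be the value of $\Gamma$ there. If $q>\ql$ on $\Sigma\cap(a,a')$, there is $\hat c\in[a,a']$ such that $y$ is constant on $[a,\hat c]$, while $(\hat c,a')\subseteq\Sigma$ and $y=\phi_\mu$ on $(\hat c,a')$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The function $u=\phi_\mu-c$ is positive and satisfies $u'=1-\alpha-u\ell$. On any interval where $u'<0$ we have $\ell>0$, so $u\ell$ strictly decreases and $u'$ strictly increases. Hence $u'$ cannot become negative after being nonnegative.

(b) Let $t\in\Sigma\setminus C$ and $\mu=\Gamma(t)$. Near $t$ we have $A'=(y-\phi_\mu)f$, and $A$ has a maximum at $t$. So $y(t)=\phi_\mu(t)$. Also $\phi_\mu'(t)\ge0$, since otherwise $A$ would increase to the right of $t$. By \eqref{e:phi} and \eqref{U},
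\begin{equation}\label{e:reg}
[y(t)-c]\,\ell^+(c)<2-\alpha\qquad\text{for all }c\in(t,1).
\end{equation}
Since $q$ is continuous, $\Sigma$ has no isolated points. If $q(t)<q_k$, there are thus $t_1<t_2$ in $\Sigma\setminus C$ with $q(t_1)<q_k$. By \eqref{e:reg} and Lemma~\ref{l:exit}(b), $q$ is constant on $[t_1,\cb]$. This contradicts $t_2\in\Sigma$.

(c) Suppose a pool starts at some $t\in\Sigma\cap(a,a')$. On the pool, $y(t)\ge c$ by \eqref{NS}. So $\omega(y(t),\cdot)$ strictly decreases there by \eqref{e:reg}, while $\Gamma$ does not decrease. As $A(t)=A'(t)=0$, the function $A$ is negative at the right end of the pool. By Lemma~\ref{l:foc}, that end is $\cb$ and $q(t)=\ql$, contrary to hypothesis. So $\Sigma\cap(a,a')$ is empty or an interval reaching $a'$, and $y=\phi_\mu$ on it.
\end{proof}

\begin{lem}[Verification]\label{l:ver}
Consider a feasible mechanism with $\Pi(\cb)=0$ and $y<p_k$ on $[0,\cb)$. Redefine $y=p_k$ on $(\cb,\cLF]$. Suppose that, for some finite measure $\gamma\ge0$ on $C$, the function \eqref{e:A} is nonpositive on $[\cl,\cb]$, zero on $\Sigma\cup\{\cb\}$, and negative on $(\cb,\cLF]$. Then the mechanism is the unique optimum.
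\end{lem}

\begin{proof}
For $y\le p_k$ and every output $x$,
\[
V(x)-k\one_{x>0}\le S(D(y))-k+yx .
\]
If $y<p_k$, equality holds exactly at $x=D(y)$. If $y=p_k$, it holds at $x=0$. Let $(\tilde q,\tilde\Pi)$ be optimal, with welfare $\tilde W$. Then $\tilde\Pi(\cLF)=0$ and $\tilde\Pi\le\Pi_M$ on $[\cl,\cLF]$. Integrating over this interval gives
\[
\tilde W\le\int[S(D(y))-k]f\,dc+\int\Pi_M\,d\gamma+\int A'\tilde q\,dc .
\]
The last term equals $\int_0^{\tilde q(0)}A(\sup\{c:\tilde q(c)>x\})\,dx\le0$. For the given mechanism the bound is an equality and the last term is zero. So it is optimal. Equality for $\tilde q$ forces $\tilde q=q$ almost everywhere on $[0,\cb)$, and $\tilde q=0$ above $\cb$.
\end{proof}

\begin{lem}[Implementation]\label{l:imp}
Let $y$ be continuous, of the form \eqref{e:form}, and strictly increasing on $[\hat c,\cb]$. Suppose $g(\hat c)=0$ and $h\ge0$ on $(\hat c,\cb)$. Then the mechanism is feasible, $C$ contains $c_L$ and $[0,c_L]$, and a price cap with benchmark $\hat p$ implements it. The cap is hard if $\hat c=\cb$. It is progressive if $\hat c<\cb$ and $h$ vanishes on no subinterval of $(\hat c,\cb)$.
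\end{lem}

\begin{proof}
The function $g$ is constant on pools and on intervals where $q=q_M$. So $g=0$ up to $\hat c$. Beyond $\hat c$, $\tau$ is nondecreasing by \eqref{e:tax}, and the firm's price is continuous and strictly increasing. This gives feasibility, and \eqref{e:contact} gives the claim about $C$.

Set $T=0$ on $[0,\hat p]$. Set $T=\tau(c)$ at the price of each type $c\in(\hat c,\cb)$, and $T(p)=\vb+p$ at all higher prices. By incentive compatibility, only deviations below $\hat p$ need checking. Types $c\le c_L$ already earn $\Pi_M(c)$. Types $c>c_L$ prefer $\hat p=p_M(c_L)$ to any lower price, by concavity of $R$. The last two claims follow from the construction and \eqref{e:tax}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lf}]
Suppose (i)--(iii) hold. Then $p_M<p_k$ on $[0,c_0)$ and $\Lambda(0)\ge0$. Take $\Gamma=0$ on negative types and $\Gamma=\Lambda$ on $[0,c_0]$. Then $A\equiv0$, and Lemma~\ref{l:ver} applies.

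Conversely, suppose laissez-faire is optimal. Lemma~\ref{l:foc} gives $\Pi_M(\cLF)=0$, which is (ii). It also gives $\Lambda=\Gamma$ almost everywhere on $\Sigma=(0,c_0)$, which is (i). Thus $(p_M-c)f$ is nondecreasing, so $f(c_0)>0$ and $q_0>0$.

Now impose a hard cap at $p_M(s)$, with $s$ just below $c_0$. The cutoff becomes $b=s+\Pi_M(s)/q_M(s)$, and no type's profit rises. Let
\[
I=\int_s^b[q_M(s)-q_M(c)]\,dc=\int_b^{c_0}q_M(c)\,dc>0 .
\]
As $s\uparrow c_0$, total surplus rises by $I\{[P(q_0)-c_0]f(c_0)+o(1)\}$ on $[s,b]$. It falls by $I\{[v(q_0)-c_0]f(c_0)+o(1)\}$ on $[b,c_0]$. Optimality requires $v(q_0)\ge P(q_0)$, which is (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}]
\emph{The zero of $B$.} For $p<p_M(0)$ we have $R'(D(p))<0$. The left side of \eqref{e:mu} is nonincreasing in $\mu$, positive at $0$, and zero exactly when $\mu\ge pf(0)$. So \eqref{e:mu} has a unique root, which lies in $(0,pf(0))$. Raising $p$ raises the left side and lowers the right side. Hence $\mu(p)$ is increasing and continuous, including at $p_M(0)$, where the right side tends to zero.

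By \eqref{e:phi}, $\phi_\mu'\ge1$. So $B$ is continuous in $(p,k)$. It is strictly increasing in $p$, because $R(D(p))$ rises and $q^p$ falls. It is negative near $0$, where $R(D(p))\to0$. Since $\phi_\mu'\ge1$, a change of variables gives
\begin{equation}\label{e:key}
\int_{\{p_1\le\phi_\mu\le p_2\}}D(\phi_\mu(c))\,dc\le S(D(p_1))-S(D(p_2))\qquad(p_1\le p_2\le\vb).
\end{equation}
At $p=p_M(0)$ we have $\phi_{\mu(p)}(0)=p$. If $p\ge p_k$, then $B(p)=\max R-k>0$. If $p<p_k$, then \eqref{e:key} gives $B(p)\ge H(q_M(0))-S(q_M(0))\ge0$. So $p^*$ exists, is unique, and is continuous in $k$.

\emph{Part (i).} Write $\mu=\mu(p^*)$. The output $q^{p^*}$ has the form \eqref{e:form} with $\hat p=p^*$, $c_L\le0$, and $\hat c=\max\{c\le1:\phi_\mu(c)\le p^*\}$. We have $\hat c<\cb$ exactly when $p^*<\phi_\mu(1)$. Also $g(\hat c)=g(0)=B(p^*)=0$.

Let $c\in(\hat c,\cb)$. If $q(c)\le q_M(0)$, then \eqref{e:key} and \eqref{CS} give
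\[
k+\Pi(c)\le S(q(c))\le H(q(c)).
\]
If $q(c)>q_M(0)$, then
\[
k+\Pi(c)\le k+\Pi(0)=R(q(0))\le H(q_M(0))<H(q(c)).
\]
So $h\ge0$, with strict inequality if \eqref{CS} is strict. Lemma~\ref{l:imp} gives feasibility and the stated form of the cap.

Let $\gamma$ put mass $\mu$ on $c_L$. Then $A$ falls from zero at $c_L$ to $\mu c_L$ at $0$. It rises on $[0,\hat c]$ and returns to zero at $\hat c$, by \eqref{e:mu}. It stays at zero up to $\cb$ and strictly decreases afterwards. Lemma~\ref{l:ver} applies.

\emph{Part (ii).} Here $B(p_k)\le0$, so $p_k<p_M(0)$ and $R'(q_k)<0$. Suppose an optimal mechanism has $q(0)>q_k$. Then $R(q_k)>R(q(0))>k$, so $b=[R(q_k)-k]/q_k$ is positive. The inequality $B(p_k)\le0$ says that $b\le1$ and $\phi_{\mu(p_k)}(b)\le p_k$. Thus $\nu:=\omega(p_k,b)\ge\mu(p_k)$. By \eqref{e:W} and \eqref{NS} at type $0$,
\[
W\le\int_0^1q\,\omega(p_k,c)\,dc\le\Psi(q(0)),\qquad
\Psi(x):=x\int_0^1[\omega(p_k,c)-\nu]^+dc+\nu[R(x)-k].
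\]
The function $\Psi$ is strictly concave, and $\Psi'(q_k)\le0$ by \eqref{e:mu} and $\nu\ge\mu(p_k)$. So $W<\Psi(q_k)$. But $\omega(p_k,c)\ge\nu$ exactly on $[0,b]$, because $\phi_\nu$ is strictly increasing. Hence $\Psi(q_k)=q_k\int_0^b\omega(p_k,c)\,dc$, which is the welfare from a hard cap at $p_k$. This contradicts optimality.

So $q(0)\le q_k$, and Lemma~\ref{l:exit}(b) with $s=0$ makes $q$ constant on $[0,\cb]$. As $C$ meets $[\cl,0]$, we have $g\equiv0$. By Lemma~\ref{l:imp}, a hard cap implements the mechanism.

\emph{Part (iii).} Suppose $p^*<p_k$ at some $k$, and lower the fixed cost to $k'$. By \eqref{e:key}, $\int q^{p^*}$ rises by at most $S(q_k)-S(q_{k'})=k-k'$. So $B$ becomes nonnegative at the old $p^*$, and the new zero is at most $p^*<p_{k'}$. The set of $k$ in case (i) is therefore an initial interval. It contains $0$, where $p_k=\vb$, and it is relatively open by continuity.

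It remains to check that $p^*<\phi_{\mu(p^*)}(1)$ in the stated cases. If $p_M(0)\le1$, this follows from $\phi_\mu(1)>1$. At $k=0$, its failure would give $B(p^*)=(p^*-1)D(p^*)>0$. So it holds at $k=0$, and for small $k$ by continuity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:sharp}]
\emph{Part (i).} By continuity, $S(x)>H(x)$ for some $x\in(0,q_M(0))$. Set $k=H(x)$, so that $q_0=x>q_k$. Suppose a price cap is optimal. Lemma~\ref{l:cap} gives $h(\cb)\ge0$, so $q(\cb)\ge q_0$. If $\cb<1$, Lemma~\ref{l:exit}(a) forces $\ql=q_0$, and hence $\cb=c_0$. In either case $\cb=\cLF$, and $\Pi(0)\ge\delta:=q_0\cLF$.

Let $r(t)$ be the larger root of $R(q)=k+t$. By \eqref{NS}, $q(0)\le r(\delta)$. So $W\le V(r(\delta))-k$, whatever the density. Choose $t\in(0,\delta)$ with $V(r(t))-t>V(r(\delta))$, and let $f\propto e^{-\lambda c}$. As $\lambda\to\infty$, the welfare from a hard cap at $P(r(t))$ tends to $V(r(t))-k-(1-\alpha)t$. This exceeds the bound, so no price cap is optimal for large $\lambda$.

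\emph{Part (ii).} We use a nearly exponential demand, for which $S$ and $H$ nearly agree.

\emph{Step 1: construction.} Choose $0\le s<c_0<1$ and $M>0$ as follows.
\begin{itemize}
\item If $f'(0)\le0$, fix an interval $[s,c_0]$ on which $f'>0$, and take $M$ large.
\item If $f'(0)>0$, set $M\ell(0)=\frac32-\alpha$ and $s=0$, and take $c_0$ small.
\end{itemize}
In both cases $\varepsilon=c_0/M$ can be made arbitrarily small, with $f$ bounded away from zero on $[0,c_0]$. We fix a small $\varepsilon$ first, and then a small $\eta\in(0,c_0)$. The implied constants below depend on neither.

Take $\vb>1/\eta$ and a smooth function $m$ on $[0,\vb]$ with $m'<0$, such that
\[
M-\eta<m\le M\text{ on }[0,1/\eta],\qquad m(p)=\vb-p\text{ near }\vb,
\]
and $m'<-1$ at the fixed point of $m$. Let $D(p)=\exp(-\int_0^p dx/m(x))$. This demand is smooth and strictly log-concave. Marginal revenue at price $p$ is $p-m(p)$, so $R$ is strictly concave, $p_M(c)=c+m(p_M(c))$, and $p_M'(0)<\frac12$. Choose $k$ so that $\Pi_M(c_0)=0$. As $\eta\to0$, both $S(D(p))$ and $H(D(p))$ converge to $Me^{-p/M}$ locally uniformly. In particular, $p_k\to M+c_0$.

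\emph{Step 2: estimates.} Suppose a price cap is optimal, and let $c_L=\max C$. Our choices give
\[
\Lambda'(0)=f(0)\bigl[p_M'(0)-2+\alpha+p_M(0)\ell(0)\bigr]<0 .
\]
By Lemma~\ref{l:cap}, $c_L\le0$. So $y(0)\le M$, and $\Gamma$ equals a constant $\mu$ on $[c_L,\cb]$. Since $\ql\le q_0<q_k$, Lemmas~\ref{l:exit}(a) and~\ref{l:cap} give $q_0\le q(\cb)\le q_k$. Hence $M<y(\cb)\le M+c_0$ for small $\eta$, and some $t\in\Sigma$ has $y(t)>M$. From $A'(t)=0$ and $A(t)=0$,
\[
\mu\ge(M-c_0)f(t)-F(c_0),\qquad \mu\,(t-c_L)\le(M+c_0)F(c_0).
\]
It follows that $c_L=O(c_0)$. So $y$ on $[c_L,\cb]$ and $p_M$ on $[c_L,c_0]$ are both $M(1+O(\varepsilon))$, and the corresponding outputs are $e^{-1}(1+O(\varepsilon))$. Contact at $c_L$ means $\int_{c_L}^{\cb}q=\int_{c_L}^{c_0}q_M$, which now gives $c_0-\cb=O(\varepsilon c_0)$. For small $\varepsilon$ we conclude that
\[
\Pi(s)\ge\frac{c_0-s}{6},\qquad [y(c)-c]\,\ell(c)\ge\frac54-\alpha\quad\text{on }[s,\cb].
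\]

\emph{Step 3: contradiction.} On $\Sigma\cap(s,\cb)$ we have $y=\phi_\mu$, and $\phi_\mu'\le\frac34$ by \eqref{e:phi}. For $c$ in this set and $x\in(c,\cb)$, we have $y(x)=\phi_\mu(x')$ with $x'=\max(\Sigma\cap[c,x])$. Off $\Sigma$, $y$ is locally constant. So the upper right Dini derivative of the continuous function $y$ is at most $\frac34$ on $(s,\cb)$, and $dy\le\frac34dc$ there. Using $h(s)\ge0$,
\[
S(q(s))=S(q(\cb))+\int_s^{\cb}q\,dy\le k+\tfrac34\Pi(s)\le H(q(s))-\frac{c_0-s}{24}.
\]
This is impossible for small $\eta$, because $H-S\to0$ uniformly at prices up to $M+c_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:test}]
\emph{Necessity.} Let a progressive cap be optimal, and set $c_L=\max C$ and $\hat p=y(c_L)$. Some types pay tax, so Lemma~\ref{l:cap} and \eqref{e:tax} show that $\Sigma$ meets $(c_L,\cb)$. On this interval $\Gamma$ is a constant $\mu>0$. Also $h\ge0$ there, so $H(q)>k$ and $q>q_0\ge\ql$.

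Lemmas~\ref{l:cap} and~\ref{l:shape} now give (c) and the form \eqref{e:form}, with $\hat c<\cb$ and $q(\cb)\ge q_k$. In particular, $\hat p<p_k$. Continuity and monotonicity of $y$, together with $A(c_L)=A(\hat c)=0$, give (a). Condition (b) is $g(\hat c)=g(c_L)=0$.

Suppose $h$ vanished on a subinterval of $(\hat c,\cb)$. There the tax would be constant while the firm's price rises, so the tax would be zero. Then $g=h=0$, and the subinterval would lie in $C$. This contradicts $c_L=\max C$ and proves (d).

Since $\phi_\mu$ strictly increases on $[\hat c,1]$, the formula for $\cb$ follows if $q(\cb)\le q_k$ whenever $\cb<1$. For $k=0$ this is Lemma~\ref{l:exit}(a). For $k>0$, we have $\cb<c_0$ because $\cb\notin C$. So $\ql<q_0\le q(\cb)$, and the same lemma applies.

\emph{Sufficiency.} By (a) and Lemma~\ref{l:shape}(a), $\phi_\mu$ strictly increases on $[\hat c,1]$, and $\hat c<\cb$. By (b), (d), and Lemma~\ref{l:imp}, the mechanism is feasible and a progressive cap implements it.

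By \eqref{e:phi} and \eqref{U}, $\omega(\hat p,\cdot)$ is quasiconcave on $[c_L,\hat c]$; here we use $\hat c<\hat p$ and that $\omega(\hat p,c)=0\le\omega(\hat p,0)$ for $c<0$. It equals $\mu$ at $\hat c$. So $\omega(\hat p,\cdot)-\mu$ is negative on an initial segment, possibly empty, and nonnegative afterwards. Its integral is zero by (a). Hence its partial integrals are nonpositive, and $\Lambda(c_L)=\omega(\hat p,c_L)\le\mu$ if $c_L>0$.

Set $\Gamma=\mu$ from $c_L$ on, $\Gamma=\Lambda$ on $[0,c_L)$, and $\Gamma=0$ elsewhere. By (c), this defines a nonnegative measure on $C$. The function $A$ is zero up to $c_L$, nonpositive on $[c_L,\hat c]$, zero on $[\hat c,\cb]$, and strictly decreasing afterwards. Lemma~\ref{l:ver} gives optimality and uniqueness.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:hump}]
Let $\kappa(p)=\frac{d}{dp}R'(D(p))$. It is nondecreasing by hypothesis. Since $R'(D(p))=p-D/|D'|$ and $D/|D'|$ strictly decreases, $\kappa>1$ on $(0,\vb)$.

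Take an optimal mechanism and a component $(a,a')$ of $(\min C,\cb)\setminus C$. If $k>0$, then $q_k>q_0\ge\ql$. If $k=0$, then $\ql=0$. In both cases Lemma~\ref{l:shape}(b) shows that Lemma~\ref{l:shape}(c) applies. Away from $\hat c$,
\[
h'=q\,[1-\kappa(y)y'] .
\]
The product $\kappa(y)y'$ is zero before $\hat c$. After $\hat c$, by Lemma~\ref{l:shape}(a), it strictly increases while $y'<1$ and exceeds $1$ from then on. So $h$ first strictly increases and then strictly decreases, with either phase possibly empty. As $h(a)=0$,
\begin{equation}\label{e:h}
h(a')\ge0\quad\Longrightarrow\quad h>0\text{ on }(a,a').
\end{equation}

If $a'\in C$, then $h(a')=0$ and $y(a')=p_M(a')>p_M(a)=y(a)$. By \eqref{e:h} and \eqref{e:tax}, $\tau(a'-)>0$, which is impossible at a contact point. So $C$ is an interval. With $c_L=\max C$, the mechanism has the form \eqref{e:form} and $g(\hat c)=0$. If $\hat c=\cb$, a hard cap implements it. Otherwise $q(\cb)\ge q_k\ge q_0$, so $h(\cb)\ge0$. Then \eqref{e:h} and Lemma~\ref{l:imp} give a progressive cap.

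Finally, we rule out $\hat c=\cb$ for small $k$. By Lemma~\ref{l:cap}, $(p_M-c)f$ is nondecreasing on $[0,c_L]$. If $\vb\le1$, this function is positive on $(0,\vb)$ and vanishes at $\vb$. If $\vb>1$, then $c_L\le1<\vb$. In both cases $c_L$ is bounded away from $\vb$, so $D(\hat p)$ is bounded away from zero, uniformly in $k$.

For small $k$ we thus have $q(\cb)=D(\hat p)>q_k\ge\ql$. Lemmas~\ref{l:exit}(a) and~\ref{l:foc} give $\cb=1$ and $A(1)=0$. Since $A\le0$ and $g(1)=0$,
\[
\Gamma(1-)\le\omega(\hat p,1)\le(\hat p-1)f(1)=\frac{kf(1)}{D(\hat p)} .
\]
On the other hand, $y(0)\ge3x$, where $x=\frac13\min\{1,p_M(0)\}$. So $A(x)\le0$ gives $(x-\cl)\,\Gamma(1-)\ge xF(x)$. The two bounds are incompatible for small $k$.
\end{proof}

\end{document}
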